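\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4-2}
\begin{document}
\title{Exact Covariance and Causality in Hamiltonian Chiral Hydrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the boost constraints of nondissipative chiral hydrodynamics to all orders in the chiral charge densities and pion gradients, allowing quark masses and parity violation. A Legendre transform in all equal-time variables makes the constraints linear and gives the Hamiltonian in closed form, uniquely, from its rest-frame energy. A regular rest state remains regular at every subluminal fluid velocity if and only if no real characteristic speed of the fully coupled system exceeds the speed of light. When the energy has a positive Hessian, this is an explicit matrix inequality. Under a convexity assumption on the thermodynamic domain, the same inequality is necessary and sufficient for a single smooth Hamiltonian to cover all velocities. The nonlinear equations are then locally well posed and causal. In the chiral limit we also find the exact linear stability condition for uniform pion flows without vector charge. Every such flow with a nonzero gradient and zero axial chemical potential is unstable, even though the Hessian is positive.
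\end{abstract}

\maketitle

\section{Introduction}

Below the chiral transition, the slow dynamics of QCD matter couples the pion field to entropy, baryon number, flavor charge, and momentum. Ref.~\cite{Son2000} formulated this dynamics with equal-time Poisson brackets and required the energy flux to equal the momentum density. Ref.~\cite{LH1} solved that requirement for a parity-invariant Hamiltonian quadratic in the chiral charges and pion gradients, recovering the coefficients of Ref.~\cite{Pujol2003}. It showed that they are finite at all subluminal fluid speeds exactly when the pion is not faster than light. Its revised version~\cite{LH2} adds dissipation and keeps the truncation. Two questions remain: whether the requirement can be solved without truncation, and what replaces the pion-speed criterion once pions mix with the fluid modes. We answer both for any rotationally invariant energy density that depends on the densities, the pion field, and its first gradients.

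The boost condition is a system of nonlinear differential equations for the energy density. It is, however, affine in the equal-time variables when their conjugates are held fixed. The Legendre transform in all variables therefore obeys linear equations, whose solution is Eq.~\eqref{eq:Pi}. Any rest-frame energy generates a solution, and it determines that solution uniquely.

The same structure gives an exact boost law for the Hessian of the energy, Eq.~\eqref{eq:hessian}. Its denominator is the characteristic matrix of the full hydrodynamic equations. The Hamiltonian thus becomes singular at a subluminal velocity precisely when some mode is superluminal. This holds at finite charge density and finite pion gradient. For a class of thermodynamic domains, we also prove that the solution is globally single valued.

These results settle two further points left open in Ref.~\cite{LH1}. A positive Hessian and subluminal speeds make the nonlinear initial-value problem locally well posed and causal. They do not make a flowing state stable, because the non-Abelian terms impose a separate Lorentz-invariant condition, Eq.~\eqref{eq:flow}.

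\section{Equal-time Hamiltonian formulation}
\subsection{Poisson algebra and variables}
The fields on a time slice are the entropy and baryon densities $s,n$, the momentum density $g_i=T^{0i}$, the flavor charges $\rho_{L,R}=\rho^a_{L,R}t^a$, and $\Sigma\in SU(N_f)$. We set $c=\hbar=1$. Spatial indices $i,k,l$ are summed with $\delta_{ik}$, and $\nu,\sigma$ are spacetime indices. The generators obey $[t^a,t^b]=if^{abc}t^c$ and $\operatorname{tr}t^at^b=\delta^{ab}/2$. A dot contracts internal labels, so $X\cdot Z=2\operatorname{tr}XZ$ for flavor matrices. Between state vectors it contracts all labels.

With $\partial_0F=\{H,F\}$ and $\delta=\delta(\mathbf x-\mathbf y)$, the nonzero brackets are~\cite{Son2000,LH1}
\begin{gather}
\{\rho_X^a,\rho_X^b\}=-f^{abc}\rho_X^c\,\delta,\qquad
\{\rho_L^a,\Sigma\}=-it^a\Sigma\,\delta,\qquad
\{\rho_R^a,\Sigma\}=i\Sigma t^a\,\delta,\qquad
\{g_i,\Sigma\}=-\partial_i\Sigma\,\delta,\notag\\
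\{g_i(\mathbf x),\varphi(\mathbf y)\}=\varphi(\mathbf x)\partial_{x^i}\delta,\qquad
\{g_i(\mathbf x),g_k(\mathbf y)\}=[g_k(\mathbf x)\partial_{x^i}-g_i(\mathbf y)\partial_{y^k}]\delta,
\label{eq:PB}
\end{gather}
where $X=L,R$ and $\varphi$ is any of $s,n,\rho_X^a$. Define
\begin{equation}
V=\rho_L+\Sigma\rho_R\Sigma^\dagger,\qquad
A=\tfrac12(\rho_L-\Sigma\rho_R\Sigma^\dagger),\qquad
\xi_\nu=i(\partial_\nu\Sigma)\Sigma^\dagger .
\end{equation}
The energy density $T^{00}=h(U,\Sigma)$ is an arbitrary smooth, rotationally invariant function. Its arguments, conjugates, and Hessian are
\begin{equation}
U=(q,A,\xi_i,g_i),\qquad
Y=\frac{\partial h}{\partial U}=(\theta,\mu,j_i,v_i),\qquad
\mathcal H=\frac{\partial^2h}{\partial U\partial U},
\end{equation}
with $q=(s,n,V)$ and $\theta=(T,\mu_B,\mu_V)$. Thus $\mu$ is the axial chemical potential. Explicit dependence on $\Sigma$ describes quark masses. It defines a torque $\tau$ by $\delta h=\tau\cdot\epsilon$ under $\delta\Sigma=-i\epsilon\Sigma$ at fixed $U$. In Secs.~\ref{sec:solution} and \ref{sec:regular}, $\Sigma$ is a fixed parameter.

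\subsection{Hamilton equations and currents}
Write $D_t=\partial_0+v_k\partial_k$ and $\mu_L=\mu_V+\mu/2$. Appendix~\ref{app} derives
\begin{align}
D_t\Sigma&=-i\mu\Sigma,\notag\\
D_tq+q\,\partial_kv_k&=\bigl(0,0,-i[\mu_L,V]\bigr),\notag\\
D_tA+A\,\partial_kv_k-\partial_kj_k&=i[\xi_k,j_k]-i[\mu,A]-\tfrac i2[\mu_V-\tfrac12\mu,V]-\tau,\notag\\
D_t\xi_i+\xi_k\partial_iv_k-\partial_i\mu&=-i[\mu,\xi_i],\notag\\
D_tg_i+g_i\partial_kv_k+q\cdot\partial_i\theta+A\cdot\partial_i\mu+g_k\partial_iv_k+\xi_i\cdot\partial_kj_k&=\tau\cdot\xi_i+j_k\cdot i[\xi_k,\xi_i].
\label{eq:eom}
\end{align}
The first equation is the Josephson relation $\xi_0=\mu-v_k\xi_k$. The others have the form
\begin{equation}
D_tU+B^k\partial_kY=R(U,\Sigma),\label{eq:quasi}
\end{equation}
where the symmetric matrices $B^k(U)$ are defined by
\begin{equation}
\tfrac12\,\delta Y\cdot B^k\delta Y=\delta v_k\,\alpha+\delta j_k\cdot\beta,\qquad
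\alpha=q\cdot\delta\theta+A\cdot\delta\mu+g_l\delta v_l,\qquad
\beta=\xi_l\delta v_l-\delta\mu .\label{eq:B}
\end{equation}
For a unit vector $\mathbf e$, an index $e$ denotes contraction with $e_k$. The characteristic speeds in that direction are the eigenvalues of $C^e$, where
\begin{equation}
C^k=v_k+B^k\mathcal H .
\end{equation}
For an eigenvalue other than $v_e$, the $\xi$ equation forces $\delta\xi_i\propto e_i$. Every mode that moves relative to the fluid therefore respects the gradient character of $\xi_i$.

The axial current, stress, and energy flux are
\begin{equation}
J^\nu=(A,\;v_iA-j_i),\qquad
T^{ki}=v_kg_i+p\,\delta_{ik}+j_k\cdot\xi_i,\qquad
T^{i0}=v_i(h+p)-j_i\cdot\xi_0,\label{eq:currents}
\end{equation}
with $p=\theta\cdot q+\mu\cdot A+v_kg_k-h$.

\subsection{Boost condition}
As in Refs.~\cite{Son2000,LH1}, we impose the Dirac--Schwinger condition $T^{i0}=T^{0i}$ for a medium without intrinsic spin~\cite{Dirac}. By \eqref{eq:currents} it reads
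\begin{equation}
K_i(U,Y)\equiv v_i(\theta\cdot q+\mu\cdot A+v_kg_k)+j_i\cdot(v_k\xi_k-\mu)-g_i=0 .\label{eq:K}
\end{equation}
Two properties will be used: $K_i$ is affine in $U$, and $K_i=\frac12Y\cdot B^iY-g_i$.

\section{Solution of the boost equations}\label{sec:solution}
\subsection{Characteristic flow}
Regard $U$ and $Y$ as independent and fix $\mathbf e$. The characteristic equations of $K_e=0$ are $\dot U=\partial K_e/\partial Y$ and $\dot Y=-\partial K_e/\partial U$, where an overdot is a derivative with respect to the rapidity $\eta$. Explicitly,
\begin{gather}
\dot\theta=-v_e\theta,\qquad \dot\mu=-v_e\mu,\qquad \dot j_k=-j_ev_k,\qquad \dot v_k=e_k-v_ev_k,\label{eq:Yflow}\\
\dot q=v_eq,\qquad \dot A=v_eA-j_e,\qquad \dot\xi_k=e_k(v_l\xi_l-\mu),\qquad
\dot g_k=v_eg_k+e_k(\theta\cdot q+\mu\cdot A+v_lg_l)+j_e\cdot\xi_k .\label{eq:Uflow}
\end{gather}
We call this flow a boost. It closes on the conjugates $Y$, and in terms of it
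\begin{equation}
K_e=-U\cdot\dot Y-\mu\cdot j_e .\label{eq:Klin}
\end{equation}
The Legendre transform $\Pi=U\cdot Y-h$ satisfies $d\Pi=U\cdot dY$. The boost condition is therefore the linear equation $\dot\Pi=-\mu\cdot j_e$.

For $|\mathbf v|<1$, let $\gamma=(1-\mathbf v^2)^{-1/2}$ and let $\Gamma$ be the $3\times3$ matrix $(1-\mathbf v\mathbf v^{\mathsf T})^{-1/2}$. Define proper variables
\begin{align}
\bar Y&=(\bar\theta,\bar\mu,\bar{\mathbf j})=(\gamma\theta,\;\gamma\mu,\;\Gamma\mathbf j),\label{eq:Ybar}\\
\bar U&=(\bar q,\bar A,\bar{\boldsymbol\xi})=\bigl(q/\gamma,\;A/\gamma+\gamma v_kj_k,\;\Gamma^{-1}(\boldsymbol\xi+\gamma^2\mu\mathbf v)\bigr).\label{eq:Ubar}
\end{align}
Equation~\eqref{eq:Yflow} gives
\begin{equation}
\dot\gamma=v_e\gamma,\qquad \frac{d}{d\eta}(\gamma v_k)=\gamma e_k,\qquad \frac{d}{d\eta}(\gamma v_kj_k)=\frac{j_e}{\gamma}.
\end{equation}
Hence $\bar\theta,\bar\mu,\bar q,\bar A$ are constant, and
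\begin{equation}
\frac{d}{d\eta}\bigl(\gamma^2\mu\cdot v_kj_k\bigr)=\mu\cdot j_e .\label{eq:particular}
\end{equation}

The two proper vectors only rotate. Each flavor component of $\bar{\mathbf j}$ obeys $\dot{\bar{\mathbf j}}=\omega\bar{\mathbf j}$ with the same matrix $\omega=(\dot\Gamma-\Gamma\mathbf v\mathbf e^{\mathsf T})\Gamma^{-1}$. Its squared length $\mathbf j^2+(\gamma v_kj_k)^2$ has derivative $-2j_ev_kj_k+2v_kj_kj_e=0$ for every $\mathbf j$, so $\omega$ is antisymmetric. The vector $\boldsymbol\zeta=\boldsymbol\xi+\gamma^2\mu\mathbf v$ obeys $\dot{\boldsymbol\zeta}=\mathbf e\mathbf v^{\mathsf T}\boldsymbol\zeta$, which is the adjoint of the equation for $\mathbf j$. Thus $\dot{\bar{\boldsymbol\xi}}=-\omega^{\mathsf T}\bar{\boldsymbol\xi}=\omega\bar{\boldsymbol\xi}$. If $\mathbf v\parallel\mathbf e$, then $\omega$ is also symmetric and vanishes.

\subsection{Closed form of the Hamiltonian}
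Let $E(\bar U)$ be a smooth, rotationally invariant function on a rotationally invariant open set $\mathcal D$. For $\bar U\in\mathcal D$ and $|\mathbf v|<1$, set $\bar Y=\partial E/\partial\bar U$ and $\bar\Pi=\bar U\cdot\bar Y-E$, and determine $Y$ from \eqref{eq:Ybar}. Then define
\begin{equation}
\boxed{\;\Pi=\bar\Pi-\gamma^2\mu\cdot v_kj_k\;}\label{eq:Pi}
\end{equation}
together with
\begin{equation}
U=\bar U\cdot\frac{\partial\bar Y}{\partial Y}-\frac{\partial}{\partial Y}\bigl(\gamma^2\mu\cdot v_kj_k\bigr),\qquad h=U\cdot Y-\Pi .\label{eq:Udef}
\end{equation}
The derivative $\partial\bar Y/\partial Y$ refers to the explicit map \eqref{eq:Ybar}. When the Hessian $E''$ is invertible, $\bar\Pi$ is the function $\bar\Pi(\gamma\theta,\gamma\mu,\Gamma\mathbf j)$ and $U=\partial\Pi/\partial Y$. The parametric form \eqref{eq:Udef} does not need this assumption.

The $\theta,\mu,j$ components of \eqref{eq:Udef} reproduce \eqref{eq:Ubar}, and the $v$ component defines $g_i$. Since $(\bar U,\mathbf v)$ can be read off from $(U,Y)$, the states form a submanifold $\mathcal L$ of half the dimension of $(U,Y)$ space. From $d\bar\Pi=\bar U\cdot d\bar Y$ we obtain $d\Pi=U\cdot dY$, and hence $dh=Y\cdot dU$ on $\mathcal L$.

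Contracting \eqref{eq:Udef} with $\dot Y$ and using \eqref{eq:particular} gives
\begin{equation}
U\cdot\dot Y=\omega_{kl}\,\bar\xi_k\cdot\bar j_l-\mu\cdot j_e=-\mu\cdot j_e .
\end{equation}
The first term vanishes because rotational invariance of $E$ makes $\bar\xi_k\cdot\bar j_l$ symmetric. By \eqref{eq:Klin}, $K_e=0$ on $\mathcal L$ for every $\mathbf e$. The boost condition is therefore satisfied exactly.

\subsection{Uniqueness}
The manifold $\mathcal L$ is Lagrangian for the form $dY\wedge dU$, and $K_e$ vanishes on it. The vector field \eqref{eq:Yflow}--\eqref{eq:Uflow} is then symplectically orthogonal to $\mathcal L$, and so tangent to it. Since $\bar U$ only rotates, a boost never leaves $\mathcal L$. Starting from rest, it traces the states $(\bar U,\mathbf e\tanh\eta)$ at fixed $\bar U$.

Now let $h$ be any smooth solution of \eqref{eq:K} whose states with $\mathbf v=0$ form a smooth graph $g_i=\bar g_i(\bar U)$ over $\mathcal D$. Locally this holds whenever $\partial v_i/\partial g_k$ is invertible. Put $E(\bar U)=h(\bar U,\bar g)$. Because $\mathbf v=0$, we have $\partial E/\partial\bar U=\bar Y$, and \eqref{eq:K} gives
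\begin{equation}
\bar g_i=-\bar\mu\cdot\bar j_i .
\end{equation}
These are the rest states of $\mathcal L$. The graph $Y=\partial h/\partial U$ is also Lagrangian and lies in $K_e=0$. It therefore contains their boosts for as long as $U$ stays in the domain of $h$, and $dh=Y\cdot dU$ fixes $h$ along them.

\emph{Every rest-frame energy $E$ thus generates a solution of the boost condition through \eqref{eq:Pi} and \eqref{eq:Udef}. Any solution with the same rest-frame energy coincides with it on all states reached from rest within its domain.}

\subsection{Covariant currents}
Let $\bar p=\bar\theta\cdot\bar q+\bar\mu\cdot\bar A-E$ and $\bar T^{ik}=\bar p\,\delta_{ik}+\bar j_i\cdot\bar\xi_k$. For $\mathbf v=(v,0,0)$, carrying out the derivatives in \eqref{eq:Udef} gives
\begin{gather}
q=\gamma\bar q,\qquad A=\gamma(\bar A-v\bar j_1),\qquad \xi_1=\gamma(\bar\xi_1-v\bar\mu),\qquad \xi_\perp=\bar\xi_\perp,\notag\\
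g_1=\gamma^2\bigl[v(E+\bar T^{11})+(1+v^2)\bar g_1\bigr],\qquad
g_\perp=\gamma(\bar g_\perp+v\bar T^{1\perp}),\qquad h=E+v(g_1+\bar g_1).\label{eq:explicit}
\end{gather}
Substitution into \eqref{eq:currents} yields $p=\bar p$ and
\begin{gather}
\xi_0=\gamma(\bar\mu-v\bar\xi_1),\qquad J^1=\gamma(v\bar A-\bar j_1),\notag\\
T^{11}=\gamma^2(\bar T^{11}+2v\bar g_1+v^2E),\qquad T^{1\perp}=\gamma(\bar T^{1\perp}+v\bar g_\perp).
\end{gather}
The purely transverse components are unchanged. Thus $p$ is a scalar, while $q(1,\mathbf v)$, $J^\nu$, $\xi_\nu$, and $T^{\nu\sigma}$ are the Lorentz transforms of their rest values.

\section{Regularity and causality}\label{sec:regular}
\subsection{Boost of the Hessian}
Call a state of $\mathcal L$ \emph{regular} if the map $(\bar U,\mathbf v)\mapsto U$ has an invertible Jacobian there. Near a regular state, $h$ is a smooth function of $U$. At any other state, $\mathcal L$ has a tangent vector with $\delta U=0$ and $\delta Y\neq0$, which no twice differentiable Hamiltonian can reproduce.

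Tangent vectors are carried by the linearized boost. Because $K_e$ is affine in $U$,
\begin{equation}
\delta\dot Y=\Lambda\,\delta Y,\qquad \delta\dot U=B^e\delta Y-\Lambda^{\mathsf T}\delta U,\qquad \Lambda=\frac{\partial\dot Y}{\partial Y}.
\end{equation}
The first equation gives $\delta Y_\eta=S\,\delta Y_0$, with $S$ invertible. The second becomes
\begin{equation}
\frac{d}{d\eta}\bigl(S^{\mathsf T}\delta U_\eta\bigr)=S^{\mathsf T}B^e(U_\eta)S\,\delta Y_0 .\label{eq:transport}
\end{equation}
To evaluate the right side, differentiate the factors in \eqref{eq:B} using \eqref{eq:Yflow} and \eqref{eq:Uflow}:
\begin{equation}
\delta\dot v_e=-2v_e\delta v_e,\qquad \delta\dot j_e=-v_e\delta j_e-j_e\delta v_e,\qquad
\dot\alpha=j_e\cdot\beta,\qquad \dot\beta=-v_e\beta .
\end{equation}
The terms $\delta v_e\,j_e\cdot\beta$ cancel, leaving
\begin{equation}
\frac{d}{d\eta}\bigl(\delta v_e\,\alpha+\delta j_e\cdot\beta\bigr)=-2v_e\bigl(\delta v_e\,\alpha+\delta j_e\cdot\beta\bigr).
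\end{equation}
Moreover $v_e=\dot\Delta/\Delta$, where $\Delta=\cosh\eta+v_e(0)\sinh\eta$. Hence $S^{\mathsf T}B^e(U_\eta)S=B^e(U_0)/\Delta^2$.

The integral of $\Delta^{-2}$ from $0$ to $\eta$ is $\sinh\eta/\Delta$. For a regular initial state, $\delta Y_0=\mathcal H\,\delta U_0$, and \eqref{eq:transport} integrates to
\begin{equation}
(1+w_kv_k)\,S^{\mathsf T}\delta U_\eta=(1+w_kC^k)\,\delta U_0,\qquad \mathbf w=\mathbf e\tanh\eta .\label{eq:jacobian}
\end{equation}
Here $v_k$, $C^k$, and $\mathcal H$ belong to the initial state. The boosted state is regular exactly when $\det(1+w_kC^k)\neq0$, and then
\begin{equation}
\mathcal H_\eta=(1+w_kv_k)\,S\,\mathcal H\,(1+w_kC^k)^{-1}S^{\mathsf T}.\label{eq:hessian}
\end{equation}

\subsection{Causality criterion}
The determinant vanishes when $1/|\mathbf w|$ is a characteristic speed in the direction opposite to $\mathbf w$. As this velocity is approached, the null vector in \eqref{eq:jacobian} has $\delta U_\eta\to0$ while $\delta Y_\eta$ stays nonzero, so $\mathcal H_\eta$ diverges.

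\emph{All boosts of a regular state are regular if and only if none of its real characteristic speeds exceeds the speed of light.} No convexity or small-amplitude assumption enters this statement.

Suppose now that $\mathcal H>0$ at a rest state. Since $\mathcal HC^k$ is symmetric, all speeds are real. Equation~\eqref{eq:hessian} becomes
\begin{equation}
S^{\mathsf T}\mathcal H_\eta^{-1}S=\mathcal H^{-1}+w_kB^k .
\end{equation}
The right side is affine in $\mathbf w$ and positive at $\mathbf w=0$. \emph{Regularity at every $|\mathbf v|<1$, positivity of the Hessian at every $|\mathbf v|<1$, and the absence of superluminal modes are therefore each equivalent to}
\begin{equation}
\mathcal H^{-1}+e_kB^k\geq0\quad\text{for all unit vectors }\mathbf e .\label{eq:causal}
\end{equation}
This condition is rotationally invariant. Every boost of a moving state $(\bar U,\mathbf v)$ has a rotated copy of $\bar U$ as its proper variables, so all these boosts are regular when \eqref{eq:causal} holds. Applying the criterion to the moving state shows that its own speeds are also at most one.

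\subsection{The criterion in rest-frame variables}
Let $U_*=(q,A,\xi_i)$. Linearizing \eqref{eq:explicit} at rest gives
\begin{equation}
\delta U_*=\delta\bar U-L_k\delta v_k,\qquad \delta g_i=-L_i\cdot\delta\bar Y+W_{ik}\delta v_k,
\end{equation}
where $L_i=\partial(\bar\mu\cdot\bar j_i)/\partial\bar Y$ and $W_{ik}=E\delta_{ik}+\bar T^{ik}$. Using $\delta\bar Y=E''\delta\bar U$,
\begin{equation}
\delta U\cdot\delta Y=\delta U_*\cdot E''\delta U_*+I_{ik}\delta v_i\delta v_k,\qquad
I_{ik}=W_{ik}-L_i\cdot E''L_k .\label{eq:restform}
\end{equation}
The tensor $I_{ik}=\partial g_i/\partial v_k$, taken at fixed $U_*$, is the inertia of the normal component. A rest state is regular exactly when $\det I\neq0$, and $\mathcal H>0$ exactly when $E''>0$ and $I>0$. Condition~\eqref{eq:causal} says that \eqref{eq:restform} plus $2(\delta v_e\,\alpha+\delta j_e\cdot\beta)$ is nonnegative.

This simplifies at zero pion gradient, for arbitrary charge densities. Rotational invariance then gives $j_i=0$, removes the mixed derivatives of $E$ between $\xi_i$ and the densities, and implies $\partial^2E/\partial\xi_i^a\partial\xi_k^b=F^{ab}\delta_{ik}$. Let $z=(\theta,\mu)$ and let $\chi=\partial(q,A)/\partial z$ be the full susceptibility matrix. Define
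\begin{equation}
\varrho_n=(q,\;A-F\mu),\qquad W_n=z\cdot\varrho_n .
\end{equation}
Then $I_{ik}=W_n\delta_{ik}$ and $\delta j_k=F(\delta\xi_k+\mu\,\delta v_k)$. The form in \eqref{eq:causal} is
\begin{equation}
\delta z\cdot\chi\,\delta z+\delta\xi_k\cdot F\delta\xi_k+W_n\delta v_k\delta v_k
+2\,\delta v_e\,\varrho_n\cdot\delta z-2\,\delta\xi_e\cdot F\delta\mu .
\end{equation}
For positive $\chi$, $F$, and $W_n$, minimizing over $\delta v_k$ and $\delta\xi_k$ gives
\begin{equation}
\chi\;\geq\;F+\frac{\varrho_n\varrho_n^{\mathsf T}}{W_n},\label{eq:isotropic}
\end{equation}
where $F$ acts on the axial block. Repeating the minimization with $\mathbf w$ in place of $\mathbf e$ shows that the nonzero squared speeds are the nonzero eigenvalues of $\chi^{-1}(F+\varrho_n\varrho_n^{\mathsf T}/W_n)$.

\subsection{Global Hamiltonian}\label{sec:global}
Regularity is a local property. Two distant regular states could still have the same $U$ and different energies. To exclude this, assume that $\mathcal H>0$ at all rest states and that $\bar U\mapsto\bar Y$ maps $\mathcal D$ one-to-one onto
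\begin{equation}
\bigl\{(\bar\theta,\bar\mu)\in\mathcal T,\quad \bar j_k\cdot\bar j_k<j_c^2\bigr\},\qquad 0<j_c\leq\infty .\label{eq:domain}
\end{equation}
Here $\mathcal T$ is open and convex, with $t\mathcal T\subset\mathcal T$ for $0<t\leq1$. An example is $0<\bar T<T_c$ with the chemical potentials in a ball around zero.

Let $\mathcal Y$ be the set of all $Y$ with $|\mathbf v|<1$ whose proper variables lie in \eqref{eq:domain}. This set is convex. To see it, take $Y=\lambda_1Y_1+\lambda_2Y_2$ with positive weights of sum one. For $z=(\theta,\mu)$,
\begin{equation}
\gamma z=\sum_{m=1,2}\lambda_m\frac{\gamma}{\gamma_m}\,\bar z_m,\qquad
t\equiv\sum_{m=1,2}\lambda_m\frac{\gamma}{\gamma_m}\leq1,
\end{equation}
where the inequality is the concavity of $\sqrt{1-\mathbf v^2}$. Thus $\gamma z\in t\mathcal T\subset\mathcal T$. For the remaining condition, each flavor component satisfies
\begin{equation}
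|\Gamma\mathbf j|^2=\max_{\mathbf b}\bigl[2b_kj_k-\mathbf b^2+(b_kv_k)^2\bigr].
\end{equation}
This is a maximum of convex functions of $(\mathbf j,\mathbf v)$, so $\bar j_k\cdot\bar j_k$ is convex and stays below $j_c^2$.

If \eqref{eq:causal} holds throughout $\mathcal D$, then $\Pi$ has the positive Hessian $\mathcal H^{-1}$ on the convex set $\mathcal Y$. Its gradient $Y\mapsto U$ is therefore injective, and on the image
\begin{equation}
h(U)=\max_{Y\in\mathcal Y}\Bigl[U\cdot Y-\bar\Pi(\gamma\theta,\gamma\mu,\Gamma\mathbf j)+\gamma^2\mu\cdot v_kj_k\Bigr].\label{eq:global}
\end{equation}
If \eqref{eq:causal} fails anywhere, some boost is singular. \emph{Under these assumptions, one smooth, single-valued Hamiltonian covers every state at every subluminal velocity if and only if \eqref{eq:causal} holds throughout $\mathcal D$.}

\section{Nonlinear evolution and flowing states}
\subsection{Initial-value problem}
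Let $h$ be smooth, with $\mathcal H>0$, on an open set of $(U,\Sigma)$. Treat $\xi_i$ as an independent field. In \eqref{eq:quasi}, $\partial_kY$ equals $\mathcal H\partial_kU$ plus a term linear in $\partial_k\Sigma$. In that term replace $\partial_k\Sigma$ by $-i\xi_k\Sigma$. The result is
\begin{equation}
\mathcal H\,\partial_0U+\bigl(v_k\mathcal H+\mathcal HB^k\mathcal H\bigr)\partial_kU=\tilde R(U,\Sigma),\qquad D_t\Sigma=-i\mu\Sigma,\label{eq:symm}
\end{equation}
with no derivatives on the right. After a smooth extension of the coefficients to matrices near $SU(N_f)$, this is a quasilinear symmetric hyperbolic system.

We use Kato's theorem for such systems~\cite{Kato}. For periodic data in the Sobolev space $H^r$, $r\geq3$, with values in a compact subset of the domain, there is a unique solution in $C([0,t_*];H^r)\cap C^1([0,t_*];H^{r-1})$ for some $t_*>0$. It depends continuously on the data.

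The second equation of \eqref{eq:symm} keeps $\Sigma$ in $SU(N_f)$. The mismatch $Z_i=\partial_i\Sigma+i\xi_i\Sigma$ obeys
\begin{equation}
D_tZ_i=-i\mu Z_i-(\partial_iv_k)Z_k
\end{equation}
when $h$ does not depend explicitly on $\Sigma$. Otherwise the replacement above adds undifferentiated terms linear in $Z_i$. In either case $Z_i$ remains zero if it vanishes initially, so the solution satisfies the Hamilton equations \eqref{eq:eom}.

Finally, suppose that the proper variables of a solution obey \eqref{eq:causal}. Its difference from a second solution satisfies a linear system with the principal part of \eqref{eq:symm} and bounded lower-order coefficients. On a backward light cone with outward spatial normal $\mathbf e$, the flux of the associated energy is given by $\mathcal H(1+C^e)$ for $U$ and by $1+v_e$ for $\Sigma$. Both are nonnegative, since all speeds are at most one. Gronwall's inequality shows that the two solutions agree inside the cone if they agree on its base. \emph{The nonlinear equations are thus locally well posed when $\mathcal H>0$, and they are causal when \eqref{eq:causal} also holds.}

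\subsection{Stability of uniform flows}
Now take the chiral limit. Then $\tau=0$, and invariance under simultaneous conjugation of the flavor matrices gives $[\xi_k,j_k]+[A,\mu]+[V,\mu_V]=0$. The charge equations reduce to
\begin{equation}
\partial_0V+\partial_k(v_kV)=-i[\mu_L,V],\qquad \partial_\nu J^\nu=\tfrac i2[\mu_L,V].\label{eq:charges}
\end{equation}
Consider a constant state with $\mathcal H>0$, $V=0$, and diagonal $A$ and $\xi_i$. It is fixed by the diagonal subgroup, so its conjugates are diagonal too, and $\Sigma=\exp(-i\xi_\nu x^\nu)$ solves \eqref{eq:eom}. We call it linearly stable if no plane wave with real wave vector grows exponentially.

The diagonal subgroup separates the perturbations into a neutral sector and one sector for each off-diagonal entry $(m,m')$, $m<m'$. The neutral sector contains the fluid variables and the diagonal entries. Its linearized sources vanish, so its frequencies are real by \eqref{eq:symm}.

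For an off-diagonal entry, define the real numbers
\begin{equation}
\kappa_\nu=(\xi_\nu)_{mm}-(\xi_\nu)_{m'm'},\qquad \mathcal J^\nu=(J^\nu)_{mm}-(J^\nu)_{m'm'} .
\end{equation}
The first equation of \eqref{eq:charges} closes on $\delta V$ and has a real frequency. A growing mode therefore has $\delta V=0$ and $\partial_\nu\delta J^\nu=0$. The relevant block of $\mathcal H$ is Hermitian and positive, and relates the $(m,m')$ entries by
\begin{equation}
\delta\mu=\mathsf a\,\delta A+\mathsf c_k\delta\xi_k,\qquad \delta j_i=\mathsf c_i^*\delta A+\mathsf f_{ik}\delta\xi_k .
\end{equation}
Eliminating $\delta A$ with the Josephson relation gives $\delta J^\nu=M^{\nu\sigma}\delta\xi_\sigma$, where the Hermitian matrix $M$ is defined by
\begin{equation}
x_\nu^*M^{\nu\sigma}x_\sigma=\frac{|x_0+(v_k-\mathsf c_k)x_k|^2}{\mathsf a}-x_i^*\mathsf f_{ik}x_k .\label{eq:M}
\end{equation}
An infinitesimal conjugation of the background preserves $V=0$ and changes $\xi_\nu$ and $J^\nu$ in the ratio $\kappa_\nu:\mathcal J^\nu$. Hence $M^{\nu\sigma}\kappa_\sigma=\mathcal J^\nu$. Since both vectors are real, also $\kappa_\sigma M^{\sigma\nu}=\mathcal J^\nu$.

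Write $\delta\Sigma=-i\pi\Sigma$ with $\pi_{mm'}\propto e^{iP_\nu x^\nu}$. Then $\delta\xi_\nu=\partial_\nu\pi+i[\xi_\nu,\pi]$ has the entry $i(P_\nu+\kappa_\nu)\pi_{mm'}$. The one remaining equation is $P_\nu M^{\nu\sigma}(P_\sigma+\kappa_\sigma)=0$. In terms of $Q=P+\kappa/2$, the linear terms cancel and it becomes $Q_\nu M^{\nu\sigma}Q_\sigma=\frac14\kappa_\nu\mathcal J^\nu$. By \eqref{eq:M},
\begin{equation}
\bigl[Q_0+(v_k-\operatorname{Re}\mathsf c_k)Q_k\bigr]^2
=\bigl(\mathsf a\operatorname{Re}\mathsf f_{ik}-\operatorname{Im}\mathsf c_i\operatorname{Im}\mathsf c_k\bigr)Q_iQ_k+\frac{\mathsf a}{4}\kappa_\nu\mathcal J^\nu .
\end{equation}
Positivity of the Hessian block gives $\mathsf a>0$ and $\mathsf a\,\mathsf f_{ik}Q_iQ_k>|\mathsf c_kQ_k|^2$ for real $\mathbf Q\neq0$. The quadratic term on the right is therefore positive definite, and the minimum lies at $\mathbf Q=0$.

\emph{The flow is linearly stable if and only if}
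\begin{equation}
\kappa_\nu\mathcal J^\nu\geq0\quad\text{for every pair }(m,m').\label{eq:flow}
\end{equation}
A pair that violates this condition has maximal growth rate $\frac12(-\mathsf a\,\kappa_\nu\mathcal J^\nu)^{1/2}$.

If $\mu=0$, then $\kappa_0=-v_k\kappa_k$, and \eqref{eq:M} gives $\kappa_\nu\mathcal J^\nu=|\mathsf c_k\kappa_k|^2/\mathsf a-\kappa_i\mathsf f_{ik}\kappa_k$. This is negative whenever $\boldsymbol\kappa\neq0$, which holds for some pair if the traceless matrices $\xi_i$ are not all zero. At zero axial chemical potential, every such flow is unstable, however small its gradient.

\section{Comparison and consistency checks}
Refs.~\cite{LH1,LH2} are the closest earlier work. They provide the currents \eqref{eq:currents} and linearize the quadratic boost constraints by a Legendre transform in the axial charge. Covariant ideal equations with a general scalar pressure are known for a $U(1)$ superfluid~\cite{Khalatnikov}, where they have also been derived from Poisson brackets~\cite{Son2001,Valle}. Ref.~\cite{Jain} gives ideal constitutive relations for non-Abelian groups. We do not claim such covariant relations as new. The additions here are the closed-form chiral Hamiltonian and its uniqueness, the regularity and global existence criteria, the well-posedness of the non-Abelian system, and the stability condition \eqref{eq:flow}.

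The use of conjugate variables and a generating potential goes back to Godunov~\cite{Godunov}. The link between convexity in every frame and causality is established for relativistic conservation laws~\cite{Ruggeri}, for perturbations of thermodynamic equilibria~\cite{GAH}, and for Carter's multifluids~\cite{Gavassino2022}. Equation~\eqref{eq:causal} is its counterpart here, while \eqref{eq:hessian} also covers indefinite and degenerate Hessians. Ref.~\cite{Feng} derives nonlinear causality conditions for an Abelian two-fluid system with vortices. None of those systems has the commutator terms responsible for \eqref{eq:flow}.

The quadratic theory provides a first check. In our normalization its rest energy is
\begin{equation}
E=\epsilon(\bar s,\bar n)+\frac{2}{f_t^2}\bar A\cdot\bar A+\frac{1}{2f_v^2}\bar V\cdot\bar V+\frac{f_s^2}{8}\bar\xi_k\cdot\bar\xi_k .\label{eq:Equad}
\end{equation}
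For $\mathbf v=(v,0,0)$, the quadratic chiral part of \eqref{eq:Pi} is
\begin{equation}
\gamma^2\Bigl[\frac{f_t^2}{8}\mu\cdot\mu-v\,\mu\cdot j_1+\frac{2}{f_s^2}j_1\cdot j_1+\frac{f_v^2}{2}\mu_V\cdot\mu_V\Bigr]+\frac{2}{f_s^2}j_\perp\cdot j_\perp .
\end{equation}
Its Legendre transform is
\begin{equation}
\frac{1-v^2}{f_t^2-f_s^2v^2}\Bigl[2A\cdot A+f_s^2v\,A\cdot\xi_1+\frac{f_s^2f_t^2}{8}\xi_1\cdot\xi_1\Bigr]
+\frac{1-v^2}{2f_v^2}V\cdot V+\frac{f_s^2}{8}\xi_\perp\cdot\xi_\perp,
\end{equation}
which reproduces all the coefficients of Refs.~\cite{Pujol2003,LH1}. At $A=V=0$, the inequality \eqref{eq:isotropic} splits into $f_s\leq f_t$ and the requirement that sound be no faster than light. These two conditions therefore keep the coefficients of every order finite at all subluminal fluid speeds.

The quadratic criterion does not control finite amplitudes. Add $\frac\lambda4(\bar A\cdot\bar A)^2$ to \eqref{eq:Equad}, with constant coefficients, and take $V=\xi_i=0$. A pion whose flavor direction is orthogonal to $A$ then has
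\begin{equation}
c_\pi^2=\frac{f_s^2}{f_t^2}+\frac{\lambda f_s^2}{4}\,A\cdot A .
\end{equation}
For $f_s=f_t$ and $\lambda>0$, the criterion of Ref.~\cite{LH1} is met. Yet for arbitrarily small nonzero $A$, the exact Hamiltonian is singular at $|\mathbf v|=1/c_\pi<1$.

For constant $f_s=f_t=f$ and no quartic term, the solution is elementary:
\begin{equation}
h=\epsilon_0(q,\;g_i+A\cdot\xi_i)+\frac{2}{f^2}A\cdot A+\frac{f^2}{8}\xi_k\cdot\xi_k ,
\end{equation}
where $\epsilon_0$ is the Hamiltonian of an ordinary relativistic fluid with charges $q$. Direct substitution reduces \eqref{eq:K} to the boost condition for $\epsilon_0$. The second variation is that of $\epsilon_0$ in its own arguments, plus
$(4/f^2)\delta A\cdot\delta A+2v_k\delta A\cdot\delta\xi_k+(f^2/4)\delta\xi_k\cdot\delta\xi_k$.
The added form is positive for $|\mathbf v|<1$. A stable, causal fluid with a domain of the type in Sec.~\ref{sec:global} thus gives a global solution with $j_c=\infty$.

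At quadratic order and in the rest frame, \eqref{eq:flow} becomes $f_s|\boldsymbol\kappa|\leq f_t|\kappa_0|$. For $N_f=2$ and $\kappa_0=0$, the growth rate is $f_s|\boldsymbol\kappa|/2f_t$. This is the familiar instability of a sigma-model field that winds along a great circle of $S^3$. In $U(1)$ superfluids, by contrast, the instability of a uniform flow is tied to the loss of thermodynamic stability~\cite{Arean}.

\section{Conclusions}
We have solved the boost condition of ideal chiral hydrodynamics without truncating the chiral sector and without assuming parity or massless quarks. The Legendre transform of the Hamiltonian equals its rest-frame value, evaluated at the proper variables, minus one universal term. A single rest-frame function therefore fixes the whole velocity dependence.

The exact boost law of the Hessian identifies every singularity reached from a regular state with a superluminal characteristic of the coupled system. For a positive Hessian, one matrix inequality governs regularity, positivity in all frames, and nonlinear causality. On the domains \eqref{eq:domain} it also governs the existence of a global Hamiltonian. Uniform pion flows obey an additional condition that comes from the non-Abelian symmetry.

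We have not treated fluid-gradient terms, dissipation, or shocks, and the flow criterion assumes the chiral limit and zero vector charge. Equation~\eqref{eq:global} supplies an exactly covariant reversible sector on which the dissipative brackets of Ref.~\cite{LH2} could be extended to finite amplitude.

\appendix
\section{Hamilton equations and conservation laws}\label{app}
Let $\tilde\rho=\Sigma\rho_R\Sigma^\dagger=V/2-A$. At fixed $\Sigma$, the conjugates of $\rho_L$ and $\tilde\rho$ are $\mu_L$ and $\tilde\mu=\mu_V-\mu/2$. That of $\rho_R$ is $\mu_R=\Sigma^\dagger\tilde\mu\Sigma$. Under $\delta\Sigma=-i\epsilon\Sigma$ at fixed $\rho_{L,R}$,
\begin{equation}
\delta\xi_i=\partial_i\epsilon+i[\xi_i,\epsilon],\qquad \delta\tilde\rho=i[\tilde\rho,\epsilon].
\end{equation}
Hence $\delta H=\int d^3x\,N\cdot\epsilon$, where
\begin{equation}
N=-\partial_kj_k+i[j_k,\xi_k]+i[\tilde\mu,\tilde\rho]+\tau .
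\end{equation}
The brackets \eqref{eq:PB} give continuity equations for $s$ and $n$, together with
\begin{align}
D_t\Sigma&=-i\mu_L\Sigma+i\Sigma\mu_R=-i\mu\Sigma,\notag\\
\partial_0\rho_L+\partial_k(v_k\rho_L)&=-i[\mu_L,\rho_L]-N,\notag\\
\partial_0\rho_R+\partial_k(v_k\rho_R)&=-i[\mu_R,\rho_R]+\Sigma^\dagger N\Sigma,\notag\\
\partial_0g_i+\partial_k(v_kg_i)&=-g_k\partial_iv_k-s\partial_iT-n\partial_i\mu_B-\rho_L\cdot\partial_i\mu_L-\rho_R\cdot\partial_i\mu_R+N\cdot\xi_i .
\end{align}
The first and third equations imply $\partial_0\tilde\rho+\partial_k(v_k\tilde\rho)=-i[\mu_L,\tilde\rho]+N$. Its sum and difference with the second give the $V$ and $A$ equations in \eqref{eq:eom}. In the momentum equation,
\begin{equation}
\rho_R\cdot\partial_i\mu_R=\tilde\rho\cdot\partial_i\tilde\mu+\xi_i\cdot i[\tilde\mu,\tilde\rho],
\end{equation}
and the last term cancels against $N\cdot\xi_i$. The $\xi$ equation follows from the Josephson relation and the identity
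\begin{equation}
\partial_\nu\xi_\sigma-\partial_\sigma\xi_\nu=-i[\xi_\nu,\xi_\sigma].\label{eq:MC}
\end{equation}

For the conservation laws, denote the source in the momentum equation by $R_i=\tau\cdot\xi_i+j_k\cdot i[\xi_k,\xi_i]$. The definition of $p$ gives
\begin{equation}
\partial_ip=q\cdot\partial_i\theta+A\cdot\partial_i\mu+g_k\partial_iv_k-j_k\cdot\partial_i\xi_k-\tau\cdot\xi_i .
\end{equation}
With \eqref{eq:MC}, the momentum equation becomes $\partial_0g_i+\partial_kT^{ki}=0$.

Contracting \eqref{eq:quasi} with $Y$ and adding $\tau\cdot\mu$, the commutators from the $V$, $A$, and $\xi$ equations cancel by cyclicity of the trace. This leaves
\begin{equation}
D_th+Y\cdot B^k\partial_kY=v_iR_i .
\end{equation}
Differentiating $T^{k0}=\frac12Y\cdot B^kY$ and using \eqref{eq:MC} gives
\begin{equation}
\partial_kT^{k0}=Y\cdot B^k\partial_kY+v_k\partial_kh-v_iR_i .
\end{equation}
Together these equations yield $\partial_0h+\partial_kT^{k0}=0$.

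\end{document}
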